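\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\tg}{\mathfrak{t}}

\begin{document}

\title{Flips and non-degenerate potentials on all closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove, over any field, that flips of tagged triangulations correspond to QP-mutations on the two surfaces missing from Labardini-Fragoso's theorem. On the 5-punctured sphere his statement holds unchanged. On the 4-punctured sphere it fails for every choice of scalars, and becomes true once his change of sign is replaced by $\xi\mapsto\xi/(\xi-1)$.

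Over $\C$ we then classify, up to right-equivalence, all non-degenerate potentials on the quivers of closed surfaces, and show that each of them is compatible with all flips. This includes the once-punctured surfaces; the Markov quiver turns out to carry families with arbitrarily many moduli. The same method classifies the non-degenerate potentials on the quiver $X_7$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The quivers with potentials (QPs) of triangulated surfaces, introduced in \cite{L1}, underlie the 3-Calabi--Yau categories studied in \cite{BS} and \cite{Sm}. These categories are independent of the triangulation thanks to the main theorem of \cite{L4}. It attaches a potential $S(\tau,\x)$ to each tagged triangulation $\tau$ and each tuple $\x=(x_p)$ of non-zero scalars indexed by the punctures, and says that flips correspond to QP-mutations, unless the surface is a sphere with at most five punctures. Here we extend this theorem in two directions: to the remaining spheres, and to \emph{every} non-degenerate potential on a closed surface.

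The paper is organized as follows. Section \ref{sec:back} collects algebraic tools. In Section \ref{sec:def} we write the potentials in a form that reduces ideal flips to two computations, and see that they depend only on $\xi=\prod_px_p$. Section \ref{sec:pop} proves a Popping Theorem for all spheres with at least four punctures. It yields our first main result, Theorem \ref{thm:flip}: over any field, flips of tagged triangulations are QP-mutations on all closed surfaces, provided that changing the tags at a puncture replaces $\xi$ by $-\xi$, or by $\xi/(\xi-1)$ in the case of the 4-punctured sphere, where one needs $\xi\neq1$. Proposition \ref{prop:four} shows that this exception cannot be avoided.

Our second main result, Theorem \ref{thm:class}, is proved in Sections \ref{sec:class} and \ref{sec:torus}. It lists the right-equivalence classes of non-degenerate potentials over $\C$, and says that flips preserve their labels. With two or more punctures, $\xi$ is a complete invariant. With one puncture, the classes are those of $T$ and $T+cG^n$ ($c\in\C^\times$, $n\geq1$), where $T$ is the sum of the triangles and $G$ is the cycle around the puncture; on the torus there is a second family, indexed by explicit polynomials. Finally, Section \ref{sec:X7} shows that the classes on the exceptional quiver $X_7$ are parametrized by $\C/\{\pm1\}$.

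The following was known. For the 5-punctured sphere, Geiss, Labardini-Fragoso and Schr\"oer \cite{GLS} proved the flip theorem up to multiplying the potential by an undetermined scalar. The one-parameter family of potentials for the 4-punctured sphere was studied in \cite{GG} and \cite{GLS}. Surfaces with boundary are treated in \cite{L4} and \cite{GLS}. For closed surfaces with at least two punctures, other than the 4-punctured sphere, the non-degenerate potential is unique up to right-equivalence and a scalar factor (\cite{GLS}, and \cite{GLM} for two punctures). We use this result, and add the invariance of $\xi$. For once-punctured surfaces, Ladkani \cite[Corollary 9.20]{La1} and Geuenich, Labardini-Fragoso and Miranda-Olvera \cite{GLM} constructed infinitely many inequivalent non-degenerate potentials, and \cite{GLS} found a wild one on the torus, but to our knowledge no classification was available. It was conjectured in \cite{GLS} that $X_7$ has at least two inequivalent non-degenerate potentials. Ladkani \cite{La2} proved this in characteristic $2$, and Theorem \ref{thm:X7} proves it over $\C$.

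Our use of signs and pops follows \cite{L4} and \cite{BS}. The limit arguments are of the kind used in \cite{L4}, \cite{GLS} and \cite{GLM}; see \cite{HZ} for finite determinacy in general. The normal forms in Section \ref{sec:torus} were suggested by the Type D normal forms of Brown and Wemyss \cite{BW}, which concern two loops at one vertex and isomorphism of Jacobian algebras. We do not attempt a classification in positive characteristic. For the basic notions we refer to \cite{DWZ} and \cite{FST}.

\section{Algebraic background}\label{sec:back}

\subsection{Mutation and reduction}

The ground field $K$ is arbitrary until Section \ref{sec:class}. Paths are composed from left to right. Automorphisms and derivations of complete path algebras are continuous and linear over the vertex span. An automorphism is \emph{diagonal} if it rescales each arrow. Potentials are always taken up to cyclic equivalence, also when we say that they lie in a Jacobian ideal $J(S)$. We write $\simeq$ for right-equivalence.

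By \cite[Theorems 4.6, 5.2 and 5.7]{DWZ}, reduction respects $\simeq$, so does premutation at a vertex $k$ lying on no 2-cycle, and $\mu_k$ is an involution up to $\simeq$. Hence, for such $k$, we may compute $\mu_k$ of the reduced part of $(Q,S)$ by reducing the premutation of $(Q,S)$.

\begin{lemma}[{cf. \cite[\S2.3]{La2}}]\label{lem:elim}
Let $S=\sum_\nu(\lambda_\nu a_\nu-w_\nu)z_\nu+U$, where the $a_\nu,z_\nu$ are distinct arrows and $\lambda_\nu\in K^\times$. Suppose that no $z_\nu$ occurs in $U$, and that none of these arrows occurs in any $w_\nu$. Up to $\simeq$ and a trivial summand, we may delete all $a_\nu,z_\nu$ and replace $S$ by the result of substituting $a_\nu=\lambda_\nu^{-1}w_\nu$ in $U$.
\end{lemma}

\begin{proof}
Apply $a_\nu\mapsto\lambda_\nu^{-1}(a_\nu+w_\nu)$. The terms coming from $U$ that still contain some $a_\nu$ add up to $\sum a_\nu r_\nu$, with $r_\nu$ free of the $z$'s. Now apply $z_\nu\mapsto z_\nu-r_\nu$.
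\end{proof}

We call this \emph{eliminating} the $z_\nu$. A cycle is \emph{chordless} if it repeats no vertex and its arrows are the only ones between its vertices.

\begin{lemma}\label{lem:chord}
Let $C$ be a chordless cycle in a 2-acyclic quiver.
\begin{enumerate}
\item \cite[Proposition 2.4]{GLS} If $K=\C$, then $C$ appears in every non-degenerate potential.
\item An automorphism $\varphi$ multiplies the coefficient of $C$ in any potential by $\prod_{a\in C}\lambda_a$, where $\lambda_a$ is the coefficient of $a$ in $\varphi(a)$.
\end{enumerate}
\end{lemma}

For (2), note that a cycle appearing in $\varphi(w)$ visits all vertices of the cycle $w$ and is at least as long as $w$.

\subsection{Weights}

Give each arrow $a$ a positive integer weight $|a|$, equal to $1$ unless stated otherwise. Let $\m_N$ be the closed span of the paths of weight at least $N$. An automorphism $\varphi$, or a derivation $D$, has \emph{depth} $\geq d$ if $\varphi(a)-a$, or $D(a)$, lies in $\m_{|a|+d}$ for all $a$. It is \emph{positive} if it has depth $\geq1$. An infinite composition of positive automorphisms whose depths tend to infinity converges to an automorphism (cf. \cite[Lemma 2.4]{L4}). Note that $D(S)=\sum_aD(a)\partial_aS$.

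\begin{lemma}\label{lem:det}
Let $T$ be a homogeneous potential of weight $\omega$.
\begin{enumerate}
\item Let $N>\omega$, and let $\mathcal C$ be a set of cycles that spans the potentials modulo $J(T)$ in each weight $\geq N$. For $U_0\in\m_{\omega+1}$ and $U\in\m_N$, some automorphism of depth $\geq N-\omega$ takes $T+U_0+U$ to $T+U_0+U'$, where $U'\in\m_N$ is a possibly infinite combination of elements of $\mathcal C$ and $U'-U\in J(T)+\m_{N+1}$.
\item Let $H$ be homogeneous of weight $h>\omega$. Suppose that for each homogeneous potential $U$ of weight $N>h$ there is an automorphism $\psi$ of depth $\geq N-h$ with $\psi(T)=T$ and $\psi(H)-H\in U+J(T)+\m_{N+1}$. Then $T+H+U'\simeq T+H$ for all $U'\in\m_{h+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A homogeneous potential of weight $N>\omega$ in $J(T)$ can be written as $\sum u_a\partial_aT$, with $u_a$ of weight $|a|+N-\omega$. The automorphism $a\mapsto a-u_a$ subtracts it, modulo $\m_{N+1}$, from any potential in $T+\m_{\omega+1}$. Doing this in one weight after another proves (1). For (2), let $-U$ be the part of $U'$ of lowest weight $N$. Apply $\psi$ and then the step just described. This replaces $U'$ by an element of $\m_{N+1}$, and we iterate.
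\end{proof}

\begin{lemma}\label{lem:log}
Let $K=\C$, and let $S$ and $U\in\m_N$ be potentials.
\begin{enumerate}
\item If $\varphi(S)=S+U$ with $\varphi$ positive, then $D(S)\in U+\m_{N+1}$ for some positive derivation $D$.
\item If $D(S)=U$ with $D$ positive, then $\exp(D)(S)\in S+U+\m_{N+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $D=\log\varphi$ in (1). Both claims hold because $\varphi-1$ and $D$ raise weights.
\end{proof}

\section{Definition of the potentials, and ideal flips}\label{sec:def}

From now on $(\Sigma,\M)$ is a closed surface of genus $g$ with puncture set $\M$, and $|\M|\geq4$ if $g=0$. Let $\tau$ be an ideal triangulation and $\x\in(K^\times)^{\M}$. A triangle is \emph{regular} if it is not self-folded. The outer side of a self-folded triangle is an \emph{enclosing loop}.

For a side $s$ of a regular triangle put $[s]=\{s,i\}$ if $s$ encloses the folded side $i$, and $[s]=\{s\}$ otherwise. Each corner of a regular triangle, going from $s$ to $s'$, gives the unreduced quiver $\widehat Q(\tau)$ one arrow from each element of $[s]$ to each element of $[s']$. We denote a corner and the sum of its arrows by the same letter. Let $\theta=\sum_k\theta_ke_k$, where $\theta_k=-x_q^{-1}$ if $k$ is a folded side ending at the enclosed puncture $q$, and $\theta_k=1$ otherwise. Let $\pi$ be the sum of the $e_k$ with $k$ not an enclosing loop.

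\begin{defi}
For a puncture $p$ that is not enclosed in a self-folded triangle, let $G_p=\pi a_1\pi a_2\cdots\pi a_d$, where $a_1,\dots,a_d$ are the corners of regular triangles at $p$, in order. Put
\[
\widehat S(\tau,\x)=T+\sum_px_pG_p,\qquad T=\sum_{abc}\theta a\,\theta b\,\theta c,
\]
where $abc$ runs over the regular triangles and only cycles are retained in each product. The reduced part of this QP is denoted by $S(\tau,\x)$. If $|\M|=1$, write $G=G_p$ and put $S(\tau,F)=T+F(G)$ for $F\in tK[[t]]$.
\end{defi}

Expanding $\theta$ gives \cite[Definition 3.1]{L4}. The only new case is a triangle bounded by three enclosing loops, which occurs only on the 4-punctured sphere. Two corners going from $s$ to $s'$ and from $s'$ to $s$ are consecutive around a puncture of valency 2. So the 2-cycles of $\widehat Q(\tau)$ are the $G_p$ of such punctures, and $S(\tau,\x)$ lives on the 2-acyclic quiver $Q(\tau)$ of \cite{FST}.

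The next result is \cite[Theorem 30]{L1}, except for the 4-punctured sphere; for $S(\tau,F)$ see \cite{La1} and \cite{GLM}. We give one proof for all cases.

\begin{prop}\label{prop:ideal}
If the ideal triangulations $\tau$ and $\sigma$ are related by the flip of $k\in\tau$, then $\mu_kS(\tau,\x)\simeq S(\sigma,\x)$. If $|\M|=1$, then also $\mu_kS(\tau,F)\simeq S(\sigma,F)$.
\end{prop}

\begin{proof}
Let $k'\in\sigma$ be the new arc. Since $\mu_k$ is an involution, there are two cases to consider. In both, $k$ lies on no 2-cycle of $\widehat Q(\tau)$.

\emph{Case 1: neither $k$ nor $k'$ is an enclosing loop.} Let $a_rb_rc_r$ ($r=1,2$) be the triangles containing $k$, with $b_r$ ending and $c_r$ starting at $k$. The cycles $G_p$ pass through $k$ only along $b_1c_2$ and $b_2c_1$. After premutation, the arrows in $[b_rc_r]$ therefore occur only in $(\theta a_r\theta+c_r^*b_r^*)[b_rc_r]$. Eliminating them sets $a_r=-\theta^{-1}c_r^*b_r^*\theta^{-1}$. Now rescale:
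\[
c_1^*\mapsto-\theta c_1^*,\qquad b_1^*\mapsto b_1^*\theta,\qquad c_2^*\mapsto\theta c_2^*,\qquad b_2^*\mapsto-b_2^*\theta .
\]
The two old triangles have been replaced by $\theta[b_1c_2]\theta c_2^*b_1^*+\theta[b_2c_1]\theta c_1^*b_2^*$. In the $G_p$, the corner $a_r$ has become $c_r^*b_r^*$, and $b_1c_2$, $b_2c_1$ have become $[b_1c_2]$, $[b_2c_1]$. This is the unreduced potential of $\sigma$. The argument applies equally to $T+F(G)$.

\emph{Case 2: $k$ encloses the folded side $i$ and the puncture $q$.} The regular triangle containing $k$ has corners $a$, $\beta+\delta$, $\gamma+\varepsilon$, where $\beta\gamma$ passes through $k$ and $\delta\varepsilon$ through $i$. Thus
\[
\widehat S(\tau,\x)=\theta a\theta(\beta\gamma-x_q^{-1}\delta\varepsilon)+H(a,\delta\varepsilon),
\]
where $H$ collects the other terms and does not involve $\beta$ or $\gamma$. Premutate, eliminate $[\beta\gamma]$, and rescale $\gamma^*\mapsto-\theta\gamma^*$, $\beta^*\mapsto\beta^*\theta$. We obtain
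\begin{equation}\label{eq:case2}
-x_q^{-1}\theta\gamma^*\beta^*\theta\delta\varepsilon+H(\gamma^*\beta^*,\delta\varepsilon).
\end{equation}
In $\sigma$ the puncture $q$ has two corners, $\lambda:i\to k'$ and $\nu:k'\to i$, and
\[
\widehat S(\sigma,\x)=\theta\delta\lambda\beta^*+\theta\gamma^*\nu\varepsilon+x_q\lambda\nu+H(\gamma^*\beta^*,\delta\varepsilon).
\]
Eliminating $\lambda$ sets $\nu=-x_q^{-1}\beta^*\theta\delta$ and gives \eqref{eq:case2} again.
\end{proof}

Suppose that $\tau$ has no self-folded triangles, and let $a,b$ be corners of one triangle at distinct punctures $p,p'$. The rescaling $a\mapsto\lambda a$, $b\mapsto\lambda^{-1}b$ fixes $T$ and turns $(x_p,x_{p'})$ into $(\lambda x_p,\lambda^{-1}x_{p'})$. As $\Sigma$ is connected, the class of $S(\tau,\x)$ depends only on
\[
\xi=\prod_{p\in\M}x_p .
\]
Any two ideal triangulations are connected by ideal flips, so the same holds for every $\tau$. We denote this class by $S(\tau,\xi)$. There are $4g-4+2|\M|$ triangles, and rescaling one arrow in each gives
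\begin{equation}\label{eq:scale}
\lambda S(\tau,\xi)\simeq S(\tau,\lambda^{4-4g-|\M|}\xi)\qquad(\lambda\in K^\times).
\end{equation}

\section{Pops on spheres: Statement and proof}\label{sec:pop}

\subsection{Statement}

Define a set $\Xi$ and an involution $\iota$ of $\Xi$ by
\[
\begin{array}{lll}
\Xi=K\setminus\{0,1\}, & \iota(\xi)=\xi/(\xi-1) & \text{for the 4-punctured sphere,}\\[2pt]
\Xi=K^\times, & \iota(\xi)=-\xi & \text{for all other surfaces.}
\end{array}
\]

\begin{thm}\label{thm:pop}
Let $i$ be a folded side of an ideal triangulation $\tau$, with enclosing loop $j$, and let $\xi\in\Xi$. Exchanging the vertices $i$ and $j$ turns $S(\tau,\xi)$ into a QP right-equivalent to $S(\tau,\iota(\xi))$.
\end{thm}

For $g\geq1$ this is \cite[Theorem 6.1]{L4}, so we assume $g=0$. Any two ideal triangulations containing $i$ and $j$ are connected by ideal flips of other arcs \cite[Proposition 2.7]{L4}, and mutations at other vertices commute with the exchange. By Proposition \ref{prop:ideal}, it suffices to treat one such triangulation.

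\subsection{Proof for spheres}

Let $m=|\M|-2\geq2$, and let $p$ be the base point of $j$. Choose a puncture $p'$ outside the self-folded triangle, and arcs $k_r$ ($r\in\mathbb Z/m$) from $p$ to $p'$ that cut the sphere into once-punctured digons. In the digon between $k_r$ and $k_{r+1}$ put a self-folded triangle $(i_r,j_r)$ based at $p$. We can arrange that $(i_1,j_1)=(i,j)$. Call this triangulation the \emph{necklace}.

Its unreduced quiver consists of arrows $\alpha_r:k_{r+1}\to k_r$, and of paths $u_r=\beta_r\gamma_r$ and $v_r=\delta_r\varepsilon_r$ from $k_r$ to $k_{r+1}$, through $j_r$ and $i_r$ respectively. Let $x,z,y_r$ be the scalars at $p$, at $p'$ and in the $r$th digon. Then $\xi=xz\prod y_r$ and
\[
\widehat S=T+xV+zA,\qquad T=\sum_r\alpha_r(u_r-y_r^{-1}v_r),\quad V=v_1\cdots v_m,\quad A=\alpha_m\cdots\alpha_1 .
\]
Give the $\alpha_r$ weight 2. Then $T$ has weight 4, while $V$ and $A$ have weight $2m$.

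\begin{lemma}\label{lem:neck}
If $m\geq3$, then $\widehat S+U\simeq\widehat S$ for every $U\in\m_{2m+1}$.
\end{lemma}

\begin{proof}
We check the hypothesis of Lemma \ref{lem:det}(2) for $H=xV+zA$. A cycle containing both an $\alpha$ and another kind of arrow contains some $\gamma_r\alpha_r$ or $\varepsilon_r\alpha_r$, and so lies in $J(T)$. A cycle without $\alpha$'s is congruent to a multiple of a power of $V$, since $u_r-y_r^{-1}v_r\in J(T)$. So we only need to produce the combinations of $A^n$ and $V^n$, for $n\geq2$. Put $E=cA^{n-1}+c'V^{n-1}$ and
\[
\psi:\quad\alpha_1\mapsto\alpha_1(1+E),\qquad\beta_1\mapsto(1+E)^{-1}\beta_1,\qquad\delta_1\mapsto(1+E)^{-1}\delta_1 .
\]
Then $\psi(T)=T$. The part of $\psi(H)-H$ of weight $2mn$ is $zAE-xEV$, which is congruent to $zcA^n-xc'V^n$ modulo $J(T)$. The scalars $c,c'$ are arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pop}]
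Let $C=\alpha_m\cdots\alpha_2\,v_2\cdots v_m$. The substitution $\alpha_1\mapsto\alpha_1+xy_1v_2\cdots v_m$ adds $xy_1u_1v_2\cdots v_m-xV+xzy_1C$ to $\widehat S$. Next rescale $\beta_1\mapsto y_1^{-1}\beta_1$ and $\delta_1\mapsto-y_1\delta_1$, and then exchange $i_1$ with $j_1$, that is, $u_1$ with $v_1$. The result is
\[
\widehat S\big|_{y_1\to-y_1}+xzy_1C .
\]
If $m\geq3$, then $C$ has weight $4m-4>2m$, and Lemma \ref{lem:neck} removes it. The new parameter is $-\xi$. If $m=2$, then $C=\alpha_2v_2$, and the extra term replaces $y_2^{-1}$ by $y_2^{-1}(1-\xi)$. The new parameter is $-\xi/(1-\xi)$.
\end{proof}

\section{Flip $\leftrightarrow$ QP-mutation compatibility without exceptions}\label{sec:flip}

An ideal triangulation $\tau^\circ$ and a function $\epsilon:\M\to\{\pm1\}$ determine a tagged triangulation $\tg_\epsilon(\tau^\circ)$, and $\tg_\epsilon$ takes ideal flips to flips (see \cite[\S9]{FST} and \cite[\S2.2]{L4}). Every tagged triangulation arises in this way. It determines $\tau^\circ$, and it determines $\epsilon$ except at the punctures enclosed in self-folded triangles. Changing $\epsilon$ at such a puncture exchanges the tagged arcs assigned to the folded side and to its enclosing loop.

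\begin{defi}\label{def:tag}
Let $\tau=\tg_\epsilon(\tau^\circ)$, let $n$ be the number of punctures with $\epsilon(p)=-1$, and let $\xi\in\Xi$. We define $S(\tau,\xi)$ to be $S(\tau^\circ,\iota^n(\xi))$, with the vertices renamed by $\tg_\epsilon$.
\end{defi}

By Theorem \ref{thm:pop}, this class does not depend on the choice of $\epsilon$. Except on the 4-punctured sphere, it is the class of the potential $S(\tau,\x)$ of \cite[Definition 3.2]{L4} whenever $\prod x_p=\xi$.

\begin{thm}\label{thm:flip}
Let $K$ be any field and $\xi\in\Xi$. If the tagged triangulations $\tau$ and $\sigma$ are related by the flip of $k\in\tau$, then $\mu_kS(\tau,\xi)\simeq S(\sigma,\xi)$. In particular, $S(\tau,\xi)$ is non-degenerate.
\end{thm}

\begin{proof}
Write $\tau=\tg_\epsilon(\tau^\circ)$, choosing $\epsilon$ so that $k$ does not correspond to a folded side. Then $\sigma=\tg_\epsilon(\sigma^\circ)$ for an ideal flip $\sigma^\circ$ of $\tau^\circ$, and Proposition \ref{prop:ideal} applies.
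\end{proof}

\begin{prop}\label{prop:four}
Let $\tau$ be an ideal triangulation of the 4-punctured sphere. The classes $S(\tau,\xi)$, $\xi\in K^\times$, are pairwise distinct, and $S(\tau,1)$ is degenerate. Hence the flip theorem with the rule $\xi\mapsto-\xi$ fails on this surface for every choice of scalars.
\end{prop}

\begin{proof}
By Proposition \ref{prop:ideal} we may take the necklace. Put $(P_1,P_2)=(u_1,v_1)$ and $(P'_1,P'_2)=(u_2,v_2)$. Eliminating $\alpha_1$ gives
\begin{equation}\label{eq:four}
-z^{-1}(u_1-y_1^{-1}v_1)(u_2-y_2^{-1}v_2)+xv_1v_2=\sum_{r,s}c_{rs}P_rP'_s,\qquad\frac{c_{11}c_{22}}{c_{12}c_{21}}=1-\xi .
\end{equation}
The four cycles are chordless, so this ratio is invariant by Lemma \ref{lem:chord}(2). If $\xi=1$ then $c_{22}=0$, and mutating at $i_1$ and $i_2$ leaves a 2-cycle. If $\xi\neq0,1$, then flipping a folded side produces the parameter $\xi/(\xi-1)$ by Theorem \ref{thm:flip}, and this differs from $-\xi$.
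\end{proof}

\section{All non-degenerate potentials: Statement and proof}\label{sec:class}

From now on $K=\C$. If $|\M|=1$, no flip changes a tag, so we consider only ideal triangulations.

\subsection{Statement}

Every triangulation of the once-punctured torus has the Markov quiver, with arrows $a_i,b_i:i\to i+1$ for $i\in\mathbb Z/3$. For $F\in t^2\C[[t]]$ put
\[
W(F)=b_0a_1a_2+a_0b_1a_2+a_0a_1b_2+F(Y),\qquad Y=b_0b_1b_2 .
\]
If $F\neq0$, let $n$ be the order of $F$, and let $e\leq\infty$ be the order of its even part $F_+$. Put
\[
L(F)=\{n+2,n+4,\dots\}\cup\{n+e+1,n+e+3,\dots\},
\]
the second set being empty if $e=\infty$. We call $F$ \emph{normal} if $F=0$, or if $t^n$ has coefficient 1 and $t^N$ has coefficient 0 for all $N\in L(F)$. Normal series are polynomials. For instance, those of even order $n$ are $t^n+c_1t^{n+1}+c_3t^{n+3}+\dots+c_{n-1}t^{2n-1}$, with $n/2$ free parameters.

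\begin{thm}\label{thm:class}
Up to right-equivalence, the non-degenerate potentials on $Q(\tau)$ are:
\begin{enumerate}
\item if $|\M|\geq2$, the $S(\tau,\xi)$ with $\xi\in\Xi$;
\item if $|\M|=1$, the $S(\tau,F)$ with $F=0$ or $F=ct^n$, where $c\in\C^\times$ and $n\geq1$;
\item if $|\M|=g=1$, in addition, the $W(F)$ with $F$ normal.
\end{enumerate}
The only equivalences between members of this list are $W(F(t))\simeq W(F(\zeta t))$, where $F$ has order $n$ and $\zeta^n=1$. The mutation corresponding to any flip takes each member to the member of the same family with the same $\xi$ or $F$.
\end{thm}

The last assertion, and with it non-degeneracy, follows from Theorem \ref{thm:flip}, Proposition \ref{prop:ideal} and Lemma \ref{lem:Wflip} below. Mutation is a bijection on classes of non-degenerate potentials, so it suffices to prove the other assertions for one ideal triangulation of each surface.

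\subsection{Triangulations with constant valency}

Suppose that all punctures have the same valency, and that it is at least 6. Each arrow is followed by exactly two arrows: the next one in its triangle and the next one in its cycle $G_p$. The cyclic derivatives of $T$ are the paths of length 2 of the first kind, which we call \emph{short turns}. A cycle is therefore either a power of some $G_p$, or it contains a short turn and lies in $J(T)$. No non-zero combination of powers of the $G_p$ lies in $J(T)$.

\begin{lemma}\label{lem:inv}
Let $H,H'$ be homogeneous combinations of powers of the $G_p$, possibly zero. If $T+H\simeq T+H'$, then $H'=\lambda(H)$ for a diagonal automorphism $\lambda$ fixing $T$. Such a $\lambda$ multiplies the $G_p$ by scalars with product 1.
\end{lemma}

\begin{proof}
The linear part $\lambda$ of a right-equivalence $\varphi$ fixes $T$, and so preserves the span of the short turns. Let $bc$ and $b'c'$ be the two short turns through a vertex. Write $\lambda(b)=\mu b+\mu'b'$ and $\lambda(c)=\nu c+\nu'c'$. Then $\mu\nu'=\mu'\nu=0$. So, up to scalars, $\lambda$ either fixes both $b$ and $c$, or sends them to $b'$ and $c'$. In the second case the same happens all around the triangle of $bc$. Two triangles then share all their sides, and the surface is the once-punctured torus. There the exchange of the two triangles fixes $T$ and $G$. Hence we may assume that $\lambda$ is diagonal.

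Replacing $\varphi$ by $\varphi\lambda^{-1}$ and $H$ by $\lambda(H)$, we may assume that $\varphi$ is positive. If $H'\neq H$, let $N$ be the lowest weight in $H'-H$, so that $H\in\m_N$. By Lemma \ref{lem:log}(1), the part of $H'-H$ of weight $N$ equals that of $D(T)$ for some positive $D$. It then lies in $J(T)$, which is impossible. The last claim holds because the triangles partition the arrows, and so do the $G_p$.
\end{proof}

\subsection{Proof for at least two punctures}

Suppose first that the surface is not the 4-punctured sphere. By \cite[Theorem 1.4(ii)]{GLS} and \cite[Theorem 1.1(2)]{GLM}, any two non-degenerate potentials are right-equivalent up to a scalar factor. By \eqref{eq:scale}, each is right-equivalent to some $S(\tau,\xi)$. We must show that $\xi$ is an invariant.

For $g\geq1$, a $(4g+2)$-gon with opposite sides identified is a surface of genus $g$ with two vertices. These alternate along the polygon and are exchanged by the half-turn. If $|\M|=2$, triangulate the polygon by diagonals, invariantly under the half-turn. Both valencies are $6g$, and Lemma \ref{lem:inv} shows that $\xi$ is invariant.

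If $|\M|\geq3$, there is a triangulation without loops and with all valencies at least 3. For $g=0$ take a bipyramid. For $g\geq1$ cone off the polygon from a third puncture, and subdivide triangles for the remaining punctures. Two sides of a triangle then have exactly one common endpoint. It follows that all triangles and all $G_p$ are chordless. By Lemma \ref{lem:chord}(2), the product of the coefficients of the $G_p$, divided by the product of the coefficients of the triangles, is invariant. This quotient is $\xi$.

For the 4-punctured sphere, take the quiver of \eqref{eq:four}. A non-degenerate potential has the form $S_4+U$, with $S_4=\sum c_{rs}P_rP'_s$ and $U\in\m_8$. All $c_{rs}$ are non-zero by Lemma \ref{lem:chord}(1). Also $\det(c_{rs})\neq0$, since otherwise mutating at $i_1,j_1,i_2,j_2$ leaves a 2-cycle. After rescaling, $S_4$ is therefore the potential \eqref{eq:four} for some $\xi\neq0,1$.

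Put $\ell_s=\sum_rc_{rs}P_r$. Then $P'_s\ell_s$ and $\ell_sP'_s$ lie in $J(S_4)$. As $\ell_1,\ell_2$ span the same space as $P_1,P_2$, we get $P'_sP_rP'_{s'}\in J(S_4)$ for $s\neq s'$. The relation $P_r\sum_sc_{rs}P'_s\in J(S_4)$ extends this to $s=s'$. So all cycles of length at least 8 lie in $J(S_4)$, and Lemma \ref{lem:det}(1) removes $U$. Proposition \ref{prop:four} completes the proof of (1).

\subsection{Proof for one puncture}

Let $S$ be non-degenerate. For $g\geq2$, take a $4g$-gon with opposite sides identified, triangulated by the diagonals from one corner. No two triangles share two arcs, so there are no double arrows. The 3-cycles are then exactly the triangles, and they are chordless. By Lemma \ref{lem:chord}(1), after rescaling, the cubic part of $S$ is $T$.

For $g=1$, the cubic part of $S$ is a tensor in $\C^2\otimes\C^2\otimes\C^2$. Its three flattenings have rank 2, because they are the quadratic parts of the three premutations. So it is a pencil of $2\times2$ matrices with no common kernel or image. Such a pencil contains an invertible matrix, and is thus equivalent to the span of the identity and either $\operatorname{diag}(1,0)$ or a nilpotent Jordan block. After a linear change of arrows, the cubic part is therefore $T$ or $W(0)$, and these two are inequivalent. The second case is the subject of Section \ref{sec:torus}.

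Suppose that the cubic part is $T$. Lemma \ref{lem:det}(1) gives $S\simeq T+F(G)$ for some $F$, as in \cite[\S2]{GLM}. Assume $F\neq0$, with leading term $ct^n$. Let $ba$ be a short turn, and write $G$ as a cycle starting with $a$. For $m>n$ and $E=\lambda G^{m-n}$, the automorphism
\[
a\mapsto(1+E)a,\qquad b\mapsto b(1+E)^{-1}
\]
fixes $T$. To lowest order it changes $cG^n$ by $nc\lambda G^m$ plus cycles containing $ba$. Since $\lambda$ is arbitrary, Lemma \ref{lem:det}(2) gives $S\simeq T+cG^n$. The potentials in (2) are pairwise inequivalent by Lemma \ref{lem:inv}.

\section{The second family on the once-punctured torus}\label{sec:torus}

\begin{lemma}\label{lem:Wflip}
The mutation of $W(F)$ at any vertex is right-equivalent to the potential $W(F)$ on the mutated Markov quiver.
\end{lemma}

\begin{proof}
By symmetry we may mutate at the vertex 1. Eliminating $[a_0a_1]$ and $[a_0b_1]$ from the premutation sets $b_2=-a_1^*a_0^*$ and $a_2=-b_1^*a_0^*$. What remains is
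\[
[b_0b_1]b_1^*b_0^*+[b_0a_1]a_1^*b_0^*-[b_0a_1]b_1^*a_0^*+F(-[b_0b_1]a_1^*a_0^*).
\]
This is $W(F)$, with $([b_0a_1],b_1^*,b_0^*)$ as the new $a$'s and $([b_0b_1],a_1^*,-a_0^*)$ as the new $b$'s.
\end{proof}

We write a path as a word in $a,b$ together with a starting vertex. The cyclic derivatives of $W(F)$ are then
\begin{equation}\label{eq:rel}
ab+ba\qquad\text{and}\qquad a^2+b^2F'(b^3),
\end{equation}
at each of the three vertices. Consider the closed subspace
\[
V_F=F'\cdot\big(t^3\C[[t^2]]+t^3F_+'\,\C[[t^2]]\big)\subseteq\C[[t]].
\]
The first summand in the bracket consists of odd series and the second of even series. So, for $F\neq0$, the orders of the non-zero elements of $V_F$ form exactly the set $L(F)$. Write $F'=(F'-F_+')+F_+'$, where the first term is even and the second is odd. Expanding shows that $t^k(F')^j\in V_F$ for all $j\geq1$ and all odd $k\geq3$.

\subsection{Existence of the normal form}

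\begin{prop}
Every potential with cubic part $W(0)$ is right-equivalent to $W(F)$ for some normal $F$.
\end{prop}

\begin{proof}
Modulo $J(W(0))$ we have $ab\equiv-ba$ and $a^2\equiv0$, so a cycle with at least two letters $a$ vanishes. In a cycle with exactly one $a$, moving this letter three steps along gives back the same cycle with the opposite sign, so it vanishes too. By Lemma \ref{lem:det}(1), the potential is right-equivalent to some $W(F)$. The rescaling $a\mapsto\mu a$, $b\mapsto\mu^{-2}b$ replaces $F(t)$ by $F(\mu^{-6}t)$. So we may assume that $F$ has leading term $t^n$.

Let $k\geq3$ be odd, let $j\in\{1,2\}$, and let $w_i$ be the cycle $a^{2j}b^{3k-2j}$ starting at $i$. Rotate its first letter to the end, and move that letter back across the odd number of $b$'s using $ab+ba$. This gives $w_i\equiv-w_{i+1}$. Doing it three times gives $w_i\equiv0$. On the other hand, the second relation in \eqref{eq:rel} gives $w_i\equiv(-1)^jY^kF'(Y)^j$. These congruences use only products of the elements \eqref{eq:rel} with paths of length at least $3k-2$. Therefore $Y^kF'(Y)^j=D(W(F))$ for a derivation $D$ of depth $\geq3k-3$. Since
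\[
t^kF'F_+'=t^k(F')^2-t^k(F'-F_+')F'
\]
and $F'-F_+'$ is even, the same is true of $Y^kF'(Y)F_+'(Y)$.

Now let $N=n+1,n+2,\dots$ in turn. If $N\in L(F)$, then one of the series $t^kF'$, $t^kF'F_+'$ has order $N$. Lemma \ref{lem:log}(2), followed by Lemma \ref{lem:det}(1), replaces $F$ by a series with the same coefficients in degrees below $N$ and with no term $t^N$. Whether $N$ lies in $L(F)$ depends only on the coefficients below $N$. Moreover $k=N-n+1$ or $k=N-n-e+2$, and $e$ no longer changes once the second case has occurred. So the depths tend to infinity, and the limit is normal.
\end{proof}

\subsection{Uniqueness of the normal form}

Give the $a_i$ weight 3 and the $b_i$ weight 2.

\begin{lemma}\label{lem:chi}
There is a continuous linear map $\chi$ from potentials to $\C[[t]]/V_F$ such that $\chi(Y^k)=t^k$ for $k\geq2$, such that $\chi(\m_{6N+1})$ lies in the image of $t^{N+1}\C[[t]]$ for all $N$, and such that $\chi(D(W(F)))=0$ for every positive derivation $D$.
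\end{lemma}

\begin{proof}
Put $\chi(w)=0$ if the cycle $w$ has length 3 or an odd number of letters $a$. If $w$ has length $3k\geq6$ and $2j$ letters $a$, put
\[
\chi(w)=(-1)^{\operatorname{inv}(w)}\,t^k(-F')^j,
\]
where $\operatorname{inv}(w)$ counts the pairs in which a letter $b$ precedes a letter $a$. Rotating a $b$ to the end preserves the parity of $\operatorname{inv}$. Rotating an $a$ changes it only if $k$ is odd, and then the value lies in $V_F$. So $\chi$ is well defined. The cycle $w$ has weight $6k+2j$, and its value has order at least $k+j$ because $F'(0)=0$. This gives the second property.

The potential $D(W(F))$ is a combination of products of paths $u$ with the elements \eqref{eq:rel}. As $D$ is positive, either $u$ has length at least 4, or $u=a$ and the element is the second one. In the latter case all terms have an odd number of $a$'s. In the former case we may assume that this number is even. The two terms of $u(ab+ba)$ then have opposite values. If $u$ has length $3k-2$ and $2j$ letters $a$, the values of $ua^2$ and $ub^2F'(b^3)$ are $(-1)^{\operatorname{inv}(u)}t^k(-F')^j$ times $-F'$ and $F'$ respectively, and they cancel.
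\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:class}]
Let $\varphi(W(F))=W(\widetilde F)$, with $F$ and $\widetilde F$ normal. The linear part of $\varphi$ fixes $W(0)$, so it preserves the span of $a_ia_{i+1}$ and $a_ib_{i+1}+b_ia_{i+1}$. The only decomposable tensors in this span are the multiples of $a_ia_{i+1}$. Hence the linear part has the form $a_i\mapsto\mu_ia_i$, $b_i\mapsto\nu_ib_i+\kappa_ia_i$. Dropping the $\kappa_i$ gives a diagonal automorphism $\lambda$ that fixes $W(0)$, and $\varphi\lambda^{-1}$ is positive. It takes $W(F_1)$ to $W(\widetilde F)$, where $F_1(t)=F(\zeta t)$ and $\zeta=\nu_0\nu_1\nu_2$.

Suppose that $\widetilde F-F_1$ has finite order $N$. By Lemma \ref{lem:log}(1) and Lemma \ref{lem:chi}, the space $V_{F_1}$ contains an element of order $N$. Thus $F_1\neq0$ and $N\in L(F_1)=L(F)$. The series $F_1$ and $\widetilde F$ agree below degree $N$, so $N\in L(\widetilde F)$ as well. Then neither series has a term $t^N$, a contradiction. Hence $\widetilde F(t)=F(\zeta t)$, and $\zeta^n=1$ if $F\neq0$. Conversely, we have seen that rescaling realizes every $\zeta$.
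\end{proof}

\section{The quiver $X_7$}\label{sec:X7}

The mutation-finite quiver $X_7$ does not come from a surface, but the same lemmas apply to it. It has arrows $\alpha_i:0\to i$, $\ \beta_i,\delta_i:i\to i'$ and $\gamma_i:i'\to0$, for $i=1,2,3$. Every cycle is a word in $B_i=\alpha_i\beta_i\gamma_i$ and $\Delta_i=\alpha_i\delta_i\gamma_i$. Ladkani \cite[Theorem 1]{La2} proved that the potentials
\[
W_s=B_1+B_2+B_3+\Delta_1\Delta_2+\Delta_2\Delta_3+\Delta_3\Delta_1+s\,\Delta_1\Delta_2\Delta_3\qquad(s\in\C)
\]
are non-degenerate.

\begin{thm}\label{thm:X7}
Every non-degenerate potential on $X_7$ over $\C$ is right-equivalent to some $W_s$, and $W_s\simeq W_{s'}$ if and only if $s'=\pm s$.
\end{thm}

\begin{proof}
\emph{Step 1: the leading terms.} Let $S$ be non-degenerate. Mutation at 0 must leave no 2-cycles, so for each $i$ one of $B_i,\Delta_i$ appears in $S$. After a linear change, the cubic part is $\sum B_i$. Its Jacobian ideal contains $\beta_i\gamma_i$ and $\gamma_i\alpha_i$. By Lemma \ref{lem:det}(1), we may assume that all other terms are words in the $\Delta_i$ without equal cyclically adjacent letters. Premutate at 0 and eliminate the $\beta_i$. The coefficient of $\Delta_i\Delta_j$ becomes that of the chordless cycle $\delta_i[\gamma_i\alpha_j]\delta_j[\gamma_j\alpha_i]$, so it is non-zero. We rescale these three coefficients to 1. Now give the $\beta_i$ weight 4. Then $W_0$ is homogeneous of weight 6, and $S\in W_0+\m_9$.

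\emph{Step 2: long words.} Put $Z=\Delta_1+\Delta_2+\Delta_3$. The cyclic derivatives of $W_0$ are
\[
\gamma_i\alpha_i,\qquad\gamma_i(Z-\Delta_i)\alpha_i,\qquad\beta_i\gamma_i+\delta_i\gamma_i(Z-\Delta_i),\qquad\alpha_i\beta_i+(Z-\Delta_i)\alpha_i\delta_i .
\]
So, modulo $J=J(W_0)$, we have $\Delta_i^2\equiv0$ and $B_i\equiv-\Delta_iZ\equiv-Z\Delta_i$. With $x=\Delta_1$ and $y=\Delta_2$, the relation $\Delta_3^2\equiv0$ reads
\[
xy+yx\equiv2Z(x+y)-Z^2 .
\]
Hence the words are spanned by $Z^k$, $Z^kx$, $Z^ky$ and $Z^kxy$. Taking the commutator of this relation with $x$ gives $Zxy\equiv Zyx$. Multiplying it by $Zx$ then gives $Z^3x\equiv2Z^2xy$. By symmetry, all three $Z^3\Delta_i$ are congruent. So the words of weight 12 are congruent to multiples of $Z^3x$. Those of larger weight lie in $J$, because $Z^4x\equiv3Z^3x^2\equiv0$.

\emph{Step 3: a functional in weight 12.} For $\{i,j,k\}=\{1,2,3\}$ put
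\[
\chi(\Delta_i\Delta_j\Delta_i\Delta_j)=1,\qquad\chi(\Delta_i\Delta_j\Delta_i\Delta_k)=-1,
\]
and let $\chi$ vanish on the four-letter words with equal cyclically adjacent letters. Then $\chi([\Delta_i,Z]w)=0$ for each two-letter word $w$: this is clear for squares, and otherwise exactly two terms survive and they cancel. Extend $\chi$ to all cycles of weight 12 by substituting $-\Delta_iZ$ for $B_i$. It kills the multiples of $\partial_{\alpha_i}W_0$ and $\partial_{\gamma_i}W_0$ by construction. The multiples of $\partial_{\beta_i}W_0$ and $\partial_{\delta_i}W_0$ of weight 12 are combinations of terms $XwX'$ and $XwX'(Z-\Delta_i)$, with $X,X'\in\{B_i,\Delta_i\}$. Moving $Z$ past the other letters reduces them to words containing $\Delta_i^2$ cyclically. So $\chi$ vanishes on $J$. With Step 2, it follows that $C=(\Delta_1\Delta_2)^2$ is a basis of the potentials of weight 12 modulo $J$.

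\emph{Step 4: weight 9.} Let $D$ be the derivation with
\[
2D:\quad\alpha_1\mapsto\Delta_3\alpha_1,\quad\gamma_1\mapsto\gamma_1\Delta_2,\quad\delta_1\mapsto-\beta_1,\quad\beta_r\mapsto-\delta_r\gamma_r\Delta_1\alpha_r\delta_r\ \ (r=2,3),
\]
and vanishing on the other arrows. It raises weights by 3. We have $2D(\Delta_1)=\Delta_3\Delta_1+\Delta_1\Delta_2-B_1$, and direct computation gives
\[
D(W_0)=\Delta_1\Delta_2\Delta_3,\qquad\chi\big(D(\Delta_1\Delta_2\Delta_3)\big)=\tfrac12\chi(\Delta_1Z\Delta_2\Delta_3)=-\tfrac12 .
\]
Thus $\Delta_1\Delta_2\Delta_3$, and likewise $\Delta_1\Delta_3\Delta_2$, lies in $J$. Hence so do all cycles of weight 9. By Lemma \ref{lem:det}(1), $S\simeq W_0+cC$ for some $c\in\C$. Moreover,
\[
\exp(-sD)(W_s)\in W_0-\tfrac{s^2}{2}D(\Delta_1\Delta_2\Delta_3)+\m_{13},
\]
so that $W_s\simeq W_0+\frac{s^2}{4}C$.

\emph{Step 5: $c$ is an invariant.} Let $\varphi(W_0+cC)=W_0+c'C$. The linear part of $\varphi$ fixes $\sum B_i$, so it rescales each $\beta_i$. Hence $\varphi$ does not lower weights, and its weight-preserving part $\varphi_0$ fixes $W_0$. This part is diagonal, except for possible terms $\delta_i\gamma_i\alpha_i\delta_i$ in $\varphi_0(\beta_i)$, and these are absent because $\Delta_i^2$ does not appear in $W_0$. As $\varphi_0$ fixes $\Delta_1\Delta_2$, it fixes $C$. Lemma \ref{lem:log}(1), applied to $\varphi\varphi_0^{-1}$, gives $(c'-c)C\in J$. So $c'=c$ by Step 3.
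\end{proof}

\end{document}
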